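\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Om}{\widetilde\Omega}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
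\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{\bf The Lipschitz constant in Calder\'on's problem for a class of anisotropic conductivities is doubly exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Calder\'on's problem in $\Omega\subset\R^n$, $n\ge3$, for conductivities $\sigma=\gamma A$, where $A$ is a known piecewise Lipschitz matrix and $\gamma$ is an unknown piecewise polynomial on a given partition. We prove Lipschitz stability, in terms of a misfit functional and of the local Dirichlet-to-Neumann map, with constant $\exp(e^{C\ell})$. Here $\ell$ is the depth of the partition, which is $O(N)$ for $N$ subdomains of bounded shape. Earlier proofs gave a tower of exponentials whose height grows with $\ell$. We also construct, in every dimension $n\geq3$, examples in which the constant is at least $\exp(e^{cN})$. The double exponential is therefore the optimal rate.
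\end{abstract}

\section{Introduction}

Calder\'on's problem \cite{C} is to recover the conductivity $\sigma$ of a body $\Omega\subset\R^n$ from voltages and currents measured on its boundary. The potential satisfies
\begin{equation}\label{eq:cond}
\dv(\sigma\nabla u)=0\qquad\text{in }\Omega,
\end{equation}
and the measurements on a portion $\Sigma\subset\p\Omega$ are described by the local Dirichlet-to-Neumann (D-N) map $\Lambda^\Sigma_\sigma$. This paper is about the size of the stability constant when $\sigma$ depends on finitely many parameters.

For isotropic conductivities with a-priori smoothness bounds the stability is logarithmic \cite{A}, and this cannot be improved \cite{Ma}. Alessandrini and Vessella \cite{AV} obtained Lipschitz stability for conductivities that are constant on each of $N$ known subdomains. Rondi \cite{R} then showed that the Lipschitz constant is at least $\exp(cN^{1/(2n-1)})$ for a partition into congruent cubes. Piecewise affine conductivities were treated in \cite{ADGS}. Harrach \cite{H} covered finite-dimensional families of piecewise analytic ones, with a constant obtained by compactness. Sharp constants for a linearized problem in the disk are computed in \cite{Z}.

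An anisotropic conductivity is determined at best up to a change of variables fixing the boundary. Uniqueness in this sense has recently been announced for smooth metrics \cite{O}. Alternatively, one can restrict the structure of $\sigma$. C\^arstea \cite{Ca1,Ca2} has derived H\"older stability from uniqueness for several finite-dimensional classes of fully anisotropic conductivities. Gaburro and Sincich \cite{GS} proved Lipschitz stability for
\begin{equation}\label{eq:form}
\sigma=\gamma A,\qquad \gamma=\sum_{m=1}^N\gamma_m\chi_{D_m},
\end{equation}
with a known Lipschitz matrix $A$ and unknown constants $\gamma_m$. The work closest to ours is that of Foschiatti, Gaburro and Sincich \cite{FGS}; see \cite{FGS2} for complex coefficients. They allowed affine $\gamma_m$, assumed that the interfaces contain flat portions, and proved
\begin{equation}\label{eq:old}
\|\sigma^{(1)}-\sigma^{(2)}\|_{L^\infty(\Omega)}\le \mathcal C\,\mathcal J(\sigma^{(1)},\sigma^{(2)})^{1/2},
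\end{equation}
where $\mathcal J$ is a misfit functional built from Green's functions with poles outside $\Omega$.

As pointed out in \cite{FGS}, the size of $\mathcal C$ governs the radius of convergence of iterative reconstruction methods. The method of \cite{AV,ADGS,GS,FGS} loses at least one logarithm at each interface, so the constant it produces is a tower of exponentials of height proportional to the number of interfaces crossed. To our knowledge the gap between this tower and Rondi's single exponential has remained open. We prove two results.
\begin{itemize}
\item Estimate \eqref{eq:old} holds with $\mathcal C=\exp(e^{C\ell})$, where $\ell$ is the depth of the partition (Theorem \ref{th:main}). Under the hypotheses of \cite{FGS} one has $\ell\le CN$, and for Rondi's cubes $\ell\le CN^{1/n}$. Moreover the $\gamma_m$ may be polynomials of any fixed degree, $A$ may jump across the interfaces, the flat portions may be replaced by $C^{1,1}$ ones, and the partition may be locally refined.
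\item In this class the rate is optimal for every $n\ge3$: the constant can be as large as $\exp(e^{cN})$ (Theorem \ref{th:sharp}). For $n\ge5$ this happens already in the class of \cite{FGS}, with $A$ smooth and $\gamma$ piecewise constant.
\end{itemize}
The lower bound is for a suitably chosen $A$. We do not determine the optimal rate for $A=I$, nor for the narrower class of \cite{FGS} when $n=3,4$; see Remark \ref{rem:open}.

For the upper bound we keep the scheme of \cite{AV}, moving from one subdomain to the next, but we cross each interface with a H\"older loss only. For propagation of smallness alone this is known \cite{FLVW,CW}, and it rests on the Carleman estimate of \cite{DFLVW}. The new step is a H\"older estimate for the unknown polynomial behind the interface. Instead of singular solutions we use oscillating ones, in the spirit of \cite{KV}. We correct them by the dual form of the Carleman estimate, a device familiar from \cite{BU}, so that they are exponentially small in the unexplored region.

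For the lower bound we use the fact that a hyperbolic automorphism of the torus sends every nonzero Fourier mode to exponentially large frequency. This mechanism is known from noisy toral maps \cite{FW,FI} and from the spectral theory of Sol manifolds \cite{BDV}. We realize it by a uniformly elliptic conductivity in a Euclidean domain. Individual solutions of elliptic equations with doubly exponential decay were constructed by a different method in \cite{KLP}. The inverse problem requires an estimate for all boundary data at once.

Section \ref{sec2} contains the assumptions and the main results. In Section \ref{sec3} we state three technical propositions and deduce the main results from them. The propositions are proved in Section \ref{sec4}.

\section{Misfit functional and the main results}\label{sec2}

\subsection{Assumptions about the domain}\label{ss:domain}

Let $n\ge3$. We write $x=(x',x_n)$, $Q_r=\{|x'|<r,\ |x_n|<r\}$ and $Q_r^\pm=Q_r\cap\{\pm x_n>0\}$. A domain $D$ is \emph{of Lipschitz class with constants $r,L$} if each point of $\p D$ is, after a rigid motion, the centre of a cylinder $Q_r$ in which $D$ is the region above the graph of an $L$-Lipschitz function.

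Let $\Omega$ be a bounded Lipschitz domain and $\Sigma$ a nonempty open subset of $\p\Omega$. Let $D_1,\dots,D_N\subset\Omega$ be disjoint domains whose closures cover $\overline\Omega$. We add a domain $D_0\subset\R^n\setminus\overline\Omega$ with $\p D_0\cap\p\Omega\subset\Sigma$, and we let $\Om$ be the interior of $\overline{\Omega\cup D_0}$. Fix $L,M\ge1$. We assume that each $D_m$, $0\le m\le N$, is of Lipschitz class with constants $r_m,L$, and that $|D_0|\le Mr_0^n$. We put
\[
v_m=|D_m|/r_m^n\ \ge c(n,L)>0.
\]

\begin{definition}
Two subdomains $D_j,D_k$ are \emph{adjacent} if $M^{-1}\le r_j/r_k\le M$ and if, with $r=\min(r_j,r_k)/M$ and after a rigid motion,
\[
D_j\cap Q_r=\{x\in Q_r:x_n>\varphi(x')\},\qquad D_k\cap Q_r=\{x\in Q_r:x_n<\varphi(x')\},
\]
where $\varphi(0)=0$, $\nabla\varphi(0)=0$ and $\nabla\varphi$ is $r^{-1}$-Lipschitz. A \emph{chain} to $D_m$ is a sequence $D_0=D_{m_0},\dots,D_{m_J}=D_m$ in which consecutive subdomains are adjacent. Its \emph{length} is $v_{m_0}+\dots+v_{m_J}$. We assume that every $D_m$ is reached by a chain. We denote by $\ell_m$ the least length of such a chain, and call $\ell=\max_m\ell_m$ the \emph{depth} of the partition.
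\end{definition}

If the $v_m$ are bounded, then $\ell\le CN$. In \cite{FGS} the subdomains share one size $r$, the functions $\varphi$ vanish, and $|\Omega|\le Nr^n$; so $\ell\le CN$ there too.

\subsection{A-priori information on the conductivity}\label{ss:cond}

We consider conductivities of the form \eqref{eq:form}, where
\begin{itemize}
\item[a)] each $\gamma_m$ is a polynomial of degree at most $d$, and $\bar\gamma^{-1}\le\gamma_m\le\bar\gamma$ in $D_m$;
\item[b)] $A$ is a known symmetric matrix field with $\lambda^{-1}I\le A\le\lambda I$;
\item[c)] $|A(x)-A(y)|\le\bar A|x-y|/r_m$ for $x,y\in D_m$.
\end{itemize}
We set $A=I$ and $\gamma=1$ in $D_0$.

\begin{definition}
The \emph{a-priori data} are $n,d,L,M,\lambda,\bar\gamma,\bar A$. They do \emph{not} include $N$, $\ell$ or the $r_m$.
\end{definition}

The letters $C,c>0$ and $\theta\in(0,1)$ denote constants that depend on the a-priori data only and may change from line to line. We often use that a polynomial $q$ of degree at most $d$ satisfies
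\begin{equation}\label{eq:poly}
\sup_{B_{ts}(x)}|q|+ts\sup_{B_{ts}(x)}|\nabla q|\le Ct^d\sup_{B_s(x)}|q|,\qquad s>0,\ t\ge1.
\end{equation}
Every point of $D_m$ lies within distance $Cr_m$ of a ball of radius $cr_m$ contained in $D_m$. Hence $|\nabla\gamma_m|\le C/r_m$ in $D_m$.

\subsection{The local Dirichlet-to-Neumann map}

Let $H^{1/2}_{00}(\Sigma)$ be the closure in $H^{1/2}(\p\Omega)$ of the functions supported in $\Sigma$. The local D-N map is the symmetric operator defined on this space by
\[
\la\Lambda_\sigma^\Sigma g,g'\ra=\int_\Omega\sigma\nabla u\cdot\nabla u',
\]
where $u$ solves \eqref{eq:cond} with trace $g$, and $u'\in H^1(\Omega)$ has trace $g'$. To make the estimates scale invariant we use the norm $\|g\|=\inf\{\|\nabla u\|_{L^2(\Omega)}:u|_{\p\Omega}=g\}$. It is equivalent to the usual one, modulo constants if these belong to the space. The corresponding operator norm is denoted by $\|\cdot\|_*$. Given two conductivities $\sigma^{(i)}=\gamma^{(i)}A$, $i=1,2$, we write $\Lambda_i=\Lambda^\Sigma_{\sigma^{(i)}}$.

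\subsection{Misfit functional}

Let $G_i$ be the Dirichlet Green's function of $\cL_i=-\dv(\sigma^{(i)}\nabla\cdot)$ in $\Om$. Let $D_y,D_z\subset D_0$ be open sets, each containing a ball of radius $r_0/M$ and lying at distance at least $r_0/M$ from $\p D_0$. Following \cite{FGS}, we define
\begin{align*}
S(y,z)&=\int_\Sigma\big[G_2(\cdot,z)\,\sigma^{(1)}\nabla G_1(\cdot,y)\cdot\nu-G_1(\cdot,y)\,\sigma^{(2)}\nabla G_2(\cdot,z)\cdot\nu\big]\,dS,\\
\mathcal J(\sigma^{(1)},\sigma^{(2)})&=\int_{D_y\times D_z}|S(y,z)|^2\,dy\,dz,
\end{align*}
where $\nu$ is the outer normal and the fluxes are understood weakly. By Green's formula,
\begin{equation}\label{eq:S}
S(y,z)=\int_\Omega(\sigma^{(1)}-\sigma^{(2)})\nabla G_1(\cdot,y)\cdot\nabla G_2(\cdot,z)=\big\la(\Lambda_1-\Lambda_2)G_1(\cdot,y),G_2(\cdot,z)\big\ra .
\end{equation}
We use the dimensionless quantities
\[
\varepsilon=r_0^{-2}\mathcal J(\sigma^{(1)},\sigma^{(2)})^{1/2},\qquad E=\|\sigma^{(1)}-\sigma^{(2)}\|_{L^\infty(\Omega)}.
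\]

\subsection{Stability estimate and its optimality}

\begin{theorem}\label{th:main}
Under the assumptions of Subsections \ref{ss:domain} and \ref{ss:cond}, there are $C>0$ and $\theta\in(0,1)$, depending on the a-priori data only, such that
\begin{equation}\label{eq:holder}
\|\sigma^{(1)}-\sigma^{(2)}\|_{L^\infty(D_m)}\le C\,\varepsilon^{\theta^{\ell_m}}E^{1-\theta^{\ell_m}},\qquad m=1,\dots,N,
\end{equation}
and
\begin{equation}\label{eq:lip}
\|\sigma^{(1)}-\sigma^{(2)}\|_{L^\infty(\Omega)}\le\exp\big(e^{C\ell}\big)\,r_0^{-2}\,\mathcal J(\sigma^{(1)},\sigma^{(2)})^{1/2}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Under the same assumptions, $\varepsilon\le C\|\Lambda_1-\Lambda_2\|_*$ and
\[
\|\sigma^{(1)}-\sigma^{(2)}\|_{L^\infty(\Omega)}\le\exp\big(e^{C\ell}\big)\|\Lambda_1-\Lambda_2\|_* .
\]
\end{corollary}

\begin{theorem}\label{th:sharp}
For every $n\ge3$ there are a-priori data, with $d=0$, such that the following holds. For each integer $j\ge2$ there is a configuration satisfying the assumptions of Theorem \ref{th:main}, in which the chains cross flat portions only, such that
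\begin{equation}\label{eq:sharp}
N+\ell\le Cj,\qquad\|\sigma^{(1)}-\sigma^{(2)}\|_{L^\infty(\Omega)}\ge c,\qquad\|\Lambda_1-\Lambda_2\|_*\le C\exp(-c\,5^j).
\end{equation}
In addition, one can arrange each of the following.
\begin{itemize}
\item[\rm(i)] If $n=3$: $\Omega=(-1,1)^3$, $\Sigma=\p\Omega$, and $A$ is constant in each subdomain.
\item[\rm(ii)] If $n\ge4$: all $r_m$ equal a fixed $r$, $|\Omega|\le CNr^n$, and $A$ is constant in each subdomain.
\item[\rm(iii)] If $n\ge5$: all $r_m$ equal a fixed $r$, $|\Omega|\le CNr^n$, and $A\in C^\infty(\overline\Omega)$ with bounds independent of $j$.
\end{itemize}
\end{theorem}

Thus the best Lipschitz constant over all configurations of depth at most $\ell$ lies between $\exp(e^{c\ell})$ and $\exp(e^{C\ell})$ for large $\ell$. This holds both for the misfit functional and for the D-N map. The examples also show that the H\"older exponent in \eqref{eq:holder} must decay exponentially with the depth.

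\begin{remark}\label{rem:open}
The examples in (iii) belong to the class of \cite{FGS}, up to a fixed factor in the volume bound. Those in (ii) use jumps of $A$, and those in (i) also use a locally refined partition. For $n=3,4$ with $A$ globally Lipschitz, and for $A=I$ in any dimension, the upper bound applies but we do not know whether it is attained. For $n=3$ and a common size $r_m=r$, see Remark \ref{rem:single}.
\end{remark}

\section{Proof of the main results}\label{sec3}

\subsection{Technical tools}

\subsubsection{The difference of the Green operators}

We may assume $E>0$. Put $\kappa=\gamma^{(1)}-\gamma^{(2)}$. Let $\cG_i:H^{-1}(\Om)\to H^1_0(\Om)$ be the inverse of $\cL_i$, and let $R=\cG_2-\cG_1$. The operator $R$ is symmetric, and
\begin{equation}\label{eq:R}
\la f_1,Rf_2\ra=\int_{\Om}\kappa A\nabla\cG_1f_1\cdot\nabla\cG_2f_2,\qquad \cL_1Rf=-\dv(\kappa A\nabla\cG_2f).
\end{equation}
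For an open set $V\subset\Om$ we put
\[
\|w\|_V=\|w\|_{L^{2n/(n-2)}(V)}+\|\nabla w\|_{L^2(V)}.
\]
By Sobolev's inequality, $\|w\|_V\le C(n)\|\nabla w\|_{L^2(\Om)}$ for $w\in H^1_0(\Om)$. Let $\cF(V)$ be the set of $f\in H^{-1}(\Om)$ such that $|\la f,w\ra|\le\|w\|_V$ for all $w\in H_0^1(\Om)$. Define
\[
\cE(V,V')=\sup_{f\in\cF(V),\,f'\in\cF(V')}\la f,Rf'\ra=\sup_{f'\in\cF(V')}\|Rf'\|_V;
\]
the second equality is the Hahn--Banach theorem. The quantity $\cE$ is symmetric and invariant under dilations of the whole configuration. In each argument it is increasing and subadditive. By \eqref{eq:R}, if $f\in\cF(V')$ and $w=Rf$, then
\begin{equation}\label{eq:w}
\|w\|_{\Om}\le CE,\qquad\cL_1w=-\dv H,\qquad\|H\|_{L^2(W)}\le C\|\kappa\|_{L^\infty(W)}\quad\text{for all open }W\subset\Om.
\end{equation}
We shall propagate the smallness of
\[
\eta(V,V')=E^{-1}\big(\cE(V,V')+\|\kappa\|_{L^\infty(V)}\big),\qquad\eta(V)=\eta(V,V).
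\]
Since $\eta\le C$, an exponent of $\eta$ in $(0,1]$ can always be decreased at the cost of a fixed factor. We also note that, for $C\ge1$ and $0<\theta_k\le\theta<1$,
\begin{equation}\label{eq:iter}
t_k\le Ct_{k-1}^{\theta_k}\quad(1\le k\le J)\qquad\Longrightarrow\qquad t_J\le C^{1/(1-\theta)}\,t_0^{\theta_1\cdots\theta_J}.
\end{equation}

\subsubsection{Quantitative unique continuation}

\begin{proposition}[Inside a subdomain]\label{pr:inside}
Let $0<c_*<1$. Let $B_1,B_2\subset D_m$ be balls of radius at least $c_*r_m$, and let $V\subset D_m$ be an open set with
\begin{equation}\label{eq:V}
\operatorname{diam}V\le r_m/c_*,\qquad\dist(V,\p D_m)\ge c_*r_m.
\end{equation}
Then, with $C$ and $\theta$ depending on $c_*$ and the a-priori data only,
\[
\eta(V)+E^{-1}\|\kappa\|_{L^\infty(D_m)}\le C\,\eta(B_1,B_2)^{\theta^{v_m}}.
\]
\end{proposition}

\begin{proposition}[Across an interface]\label{pr:cross}
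There is $c_*>0$, depending on the a-priori data only, with the following property. If $D_j$ and $D_k$ are adjacent, there are an open set $V\subset D_j$ satisfying \eqref{eq:V} with $m=j$, and a ball $B\subset D_k$ of radius $c_*r_k$, such that
\[
\eta(B)\le C\,\eta(V)^\theta .
\]
\end{proposition}

\subsubsection{Decay in a twisted cylinder}

Let $\T^2=\R^2/(2\pi\Z)^2$ and
\[
T=\begin{pmatrix}1&2\\0&1\end{pmatrix}\begin{pmatrix}1&0\\2&1\end{pmatrix}=\begin{pmatrix}5&2\\2&1\end{pmatrix}.
\]
This symmetric matrix has eigenvalues $\mu^{\pm1}$, where $\mu=3+2\sqrt2>5$. Let $Y=(0,1)^{n-3}$, understood as a point if $n=3$. Let $j\ge2$ and $t_*\in\{2j+2,\infty\}$. For functions of $(p,y,t)\in\T^2\times Y\times(0,t_*)$ define
\begin{equation}\label{eq:energy}
\cD(u;s)=\int_s^{t_*}\!\!\int_{\T^2\times Y}\beta(t)\Big(|\mathsf B(t)\nabla_pu|^2+|\nabla_yu|^2+|\p_tu|^2\Big)\,dp\,dy\,dt .
\end{equation}
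Here $\mathsf B(t)$ is either $T^{-\lfloor t\rfloor}$ or $T^{-t}$, and $\beta(t)$ is either $1$ or $2^{-\lfloor t\rfloor}$. We write $\bar u$ for the mean of $u$ with respect to $p$.

\begin{proposition}[Doubly exponential decay]\label{pr:decay}
Let $u$ have finite energy and vanish for $y\in\p Y$, and for $t=t_*$ if $t_*<\infty$. Suppose that $u$ minimizes $\cD(\cdot;0)$ among the functions with the same boundary values, or that $u$ is even in $p$ and minimizes among the even ones. Then
\[
\cD(u-\bar u;2j+1)\le\exp(-c\,5^j)\,\cD(u;0).
\]
If $n=3$ and $t_*=\infty$, then $\bar u$ is constant.
\end{proposition}

\subsection{Proof of Theorem \ref{th:main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{th:main}]
By scaling, let $r_0=1$. Choose balls $B_1,B_2$ of radius $1/(2M)$ whose doubles lie in $D_y$ and $D_z$ respectively. By \eqref{eq:S} and \eqref{eq:R}, $S$ is the kernel of $R$ on $D_y\times D_z$. Moreover, $Rf$ is harmonic in $D_0$ for every $f$. Interior estimates therefore give
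\[
\|Rf'\|_{B_1}\le C\|Rf'\|_{L^2(D_y)}\le C\varepsilon\|f'\|_{L^2(D_z)}\qquad\text{for }f'\in L^2(D_z).
\]
By duality and symmetry, $\|Rf\|_{L^2(D_z)}\le C\varepsilon$ for $f\in\cF(B_1)$, and hence $\|Rf\|_{B_2}\le C\varepsilon$. Since $\kappa=0$ in $D_0$, we obtain
\[
\eta(B_1,B_2)\le C\min(\varepsilon/E,1).
\]

Take a chain $D_{m_0},\dots,D_{m_J}$ of length $\ell_m$ ending at $D_m$. Then $J\le C\ell_m$. Proposition \ref{pr:inside} in $D_0$ bounds $\eta(V)$, where $V$ is the set that Proposition \ref{pr:cross} associates with the first interface. Proposition \ref{pr:cross} then bounds $\eta(B)$ for a ball $B\subset D_{m_1}$. We apply Proposition \ref{pr:inside} in $D_{m_1}$ with $B_1=B_2=B$, and continue in the same way up to $D_m$. The product of the exponents is at least $\theta^{J+\ell_m}\ge\theta^{C\ell_m}$. By \eqref{eq:iter},
\[
E^{-1}\|\kappa\|_{L^\infty(D_m)}\le C\min(\varepsilon/E,1)^{\theta^{C\ell_m}},
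\]
which is \eqref{eq:holder} after renaming $\theta$. Taking the maximum over $m$ gives $1\le C(\varepsilon/E)^{\theta^\ell}$. Hence $E\le C^{\theta^{-\ell}}\varepsilon$, and \eqref{eq:lip} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $y\in D_y\cup D_z$ the trace of $G_i(\cdot,y)$ belongs to $H^{1/2}_{00}(\Sigma)$. The bound $G_i(x,y)\le C|x-y|^{2-n}$ and Caccioppoli's inequality give $\|\nabla G_i(\cdot,y)\|_{L^2(\Omega)}\le Cr_0^{1-n/2}$. By \eqref{eq:S}, $|S(y,z)|\le Cr_0^{2-n}\|\Lambda_1-\Lambda_2\|_*$. As $|D_0|\le Mr_0^n$, we get $\varepsilon\le C\|\Lambda_1-\Lambda_2\|_*$, and we conclude by \eqref{eq:lip}.
\end{proof}

\subsection{Proof of Theorem \ref{th:sharp}}

We construct a conductivity $A^0$ whose Dirichlet integral is \eqref{eq:energy} in suitable coordinates. We then perturb it in the region $t>2j+1$.

\subsubsection{The elementary block}

Let $\mathbb P=\T^2/(p\sim-p)$. With the piecewise linear (PL) structure inherited from the plane, $\mathbb P$ is a $2$-sphere. The matrix $T$ acts on it as an orientation preserving PL homeomorphism. Every such homeomorphism of a PL sphere is PL isotopic to the identity \cite{Gu}. So there is a PL homeomorphism $(p,s)\mapsto(\phi_s(p),s)$ of $\mathbb P\times[0,1]$ with $\phi_0=\mathrm{id}$ and $\phi_1=T$. Fix also a PL homeomorphism
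\[
\psi:\mathbb P\times[0,1]\to[-1,1]^3\setminus(-\tfrac12,\tfrac12)^3,\qquad\psi(p,1)=\tfrac12\psi(p,0).
\]

\emph{Case} (i). Put $\Psi(p,s)=\psi(\phi_s(p),s)$. Then $\Psi(p,1)=\frac12\Psi(Tp,0)$.

\emph{Case} (ii). Put $\Psi(p,y,s)=\big(\psi(\phi_s(p),y_1),y_2,\dots,y_{n-3},s\big)\in\R^n$. Then
\begin{equation}\label{eq:glue}
\Psi(p,y,1)=\Psi(Tp,y,0)+e_n .
\end{equation}

\emph{Case} (iii). Here we keep the torus. Embed $\T^2\times\overline Y$ in $\mathbb C^2\times\R^{n-5}$ by
\[
\iota_0(p,y)=\big((1+y_1)e^{ip_1},(1+y_2)e^{ip_2},y_3,\dots,y_{n-3}\big).
\]
The two factors of $T$ are induced by the maps $(z,w)\mapsto(z,(z/|z|)^2w)$ and $(z,w)\mapsto((w/|w|)^2z,w)$. Identify $\{z\ne0\}\subset\mathbb C^2$ with $S^1\times\R^3$ through the coordinates $(z/|z|,(\log|z|,w))$. The first map then rotates the fibre $\R^3$ over $e^{i\alpha}$ by the angle $2\alpha$ about a fixed axis. This loop of rotations is contractible, because $\pi_1(SO(3))=\Z_2$. Hence the first map is smoothly isotopic to the identity on $\{z\ne0\}$. Likewise the second is isotopic to the identity on $\{w\ne0\}$. (This is a classical observation; see \cite{Mo}.) Concatenating the two isotopies gives a smooth family of embeddings $\iota_s:\T^2\times\overline Y\to\R^{n-1}$, stationary near $s=0$ and $s=1$, with $\iota_1(p,y)=\iota_0(Tp,y)$. Put $\Psi(p,y,s)=(\iota_s(p,y),s)$. Then \eqref{eq:glue} holds again.

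\subsubsection{The domain, the partition and the conductivities}

For $k\le t\le k+1$, $k=0,1,\dots$, define
\[
F(p,t)=2^{-k}\Psi(T^kp,t-k)\ \text{ in case (i)},\qquad F(p,y,t)=\Psi(T^kp,y,t-k)+ke_n\ \text{ in cases (ii), (iii)}.
\]
The formulas agree at integer $t$. In case (i) we take $t_*=\infty$; then $F$ is a locally bi-Lipschitz homeomorphism of $\mathbb P\times[0,\infty)$ onto $\overline\Omega\setminus\{0\}$, where $\Omega=(-1,1)^3$. In the other cases we take $t_*=2j+2$ and let $\Omega$ be the image of $\{y\in Y,\ 0<t<t_*\}$; then $F$ is bi-Lipschitz, and in case (iii) it is a smooth diffeomorphism. In all cases $\Sigma$ is the face $t=0$.

On the image of $\Psi$ define
\[
A^0\circ\Psi=\frac{D\Psi\,\operatorname{diag}(\mathsf B(s)^2,I,1)\,D\Psi^{\top}}{|\det D\Psi|},
\]
with $\mathsf B(s)=I$ in cases (i), (ii) and $\mathsf B(s)=T^{-s}$ in case (iii). Extend it by $A^0(x/2)=A^0(x)$ in case (i), and by $A^0(x+e_n)=A^0(x)$ otherwise. The ellipticity of $A^0$ does not depend on $j$. In cases (i) and (ii), $A^0$ is constant on each simplex of a triangulation for which $\Psi$ is simplexwise affine. In case (iii), $A^0$ is the push-forward of $\operatorname{diag}(T^{-2t},I,1)$ by $F$, so it is smooth and periodic in $x_n$. Changing variables layer by layer, we find
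\begin{equation}\label{eq:pull}
\int_{F(\{t>s\})}A^0\nabla u\cdot\nabla u=a\,\cD(u\circ F;s).
\end{equation}
Here $\beta=2^{-\lfloor t\rfloor}$ in case (i) and $\beta=1$ otherwise. In cases (i) and (ii) we regard $u\circ F$ as an even function of $p\in\T^2$, and $a=1/2$; in case (iii), $a=1$. The map $u\mapsto u\circ F$ identifies $H^1(\Omega)$ with the corresponding functions of finite energy. In case (i) this uses that the origin is a removable point for $H^1$.

Let $\cZ$ be the part of $\Omega$ where $t>2j+1$. In case (i) it is the cube $2^{-2j-1}\Omega$. We set $A=A^0$ outside $\cZ$, $A=I$ in $\cZ$, and
\[
\gamma^{(1)}=1,\qquad\gamma^{(2)}=1+\chi_{\cZ}.
\]
In cases (ii) and (iii), split $\cZ$ into $\cZ_1$ and $\cZ_2$, the translates by $(2j+1)e_n$ of $\Psi(\{\cos p_1>0\})$ and $\Psi(\{\cos p_1<0\})$. We set
\[
A=A^0,\qquad\gamma^{(i)}=1+\chi_{\cZ_i}.
\]

The partitions are as follows.
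\begin{itemize}
\item[(i)] The cube $\cZ$, and the simplices of the first $2j+1$ layers, obtained by dilating one fixed triangulation of the first layer.
\item[(ii)] The translates of the simplices of one fixed triangulation of the first layer, chosen compatible with the splitting $\pm\cos p_1>0$.
\item[(iii)] The first $2j+1$ layers, together with $\cZ_1$ and $\cZ_2$.
\end{itemize}
Let $D_0$ be a fixed small box attached to $\Sigma$. Up to translations, and dilations in case (i), only finitely many subdomains and pairs of neighbouring subdomains occur, and they do not depend on $j$. Consecutive layers meet along flat faces. Hence the assumptions of Section \ref{sec2} hold with fixed a-priori data, $N+\ell\le Cj$, and $E\ge\lambda^{-1}$.

\subsubsection{Estimate of the data}

Let $g\in H^{1/2}_{00}(\Sigma)$, and let $u$ solve $\dv(A^0\nabla u)=0$ with trace $g$. Let $\bar u$ be its mean in the variable $p$. By \eqref{eq:pull} and Proposition \ref{pr:decay},
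\begin{equation}\label{eq:small}
\|\nabla(u-\bar u)\|_{L^2(\cZ)}\le C\exp(-c\,5^j)\|g\|,\qquad\|\nabla u\|_{L^2(\Omega)}+\|\nabla\bar u\|_{L^2(\Omega)}\le C\|g\|.
\end{equation}
The matrix $\sigma^{(i)}-A^0$ is supported in $\overline\cZ$. Dirichlet's principle therefore gives
\[
\la\Lambda_ig,g\ra-\int_\Omega A^0\nabla u\cdot\nabla u=\mathcal Q_i(\nabla u),
\]
where
\[
\mathcal Q_i(X)=\int_\cZ(\sigma^{(i)}-A^0)X\cdot X+\min_{v\in H^1_0(\Omega)}\Big\{2\int_\cZ(\sigma^{(i)}-A^0)X\cdot\nabla v+\int_\Omega\sigma^{(i)}\nabla v\cdot\nabla v\Big\}.
\]
Each $\mathcal Q_i$ is a quadratic form on $L^2(\cZ;\R^n)$ of norm at most $C$.

We claim that $\mathcal Q_1(\nabla\bar u)=\mathcal Q_2(\nabla\bar u)$. In case (i) both sides vanish, since $\bar u$ is constant. In the other cases consider the translation $p\mapsto p+(\pi,0)$ of $\T^2$. It commutes with $p\mapsto-p$, and also with $T$, because $T\equiv I\pmod 2$. It preserves the energy \eqref{eq:energy}, the space $H^1_0(\Omega)$ and the function $\bar u$, and it exchanges $\cZ_1$ with $\cZ_2$. This proves the claim.

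By \eqref{eq:small} we conclude that
\[
|\la(\Lambda_1-\Lambda_2)g,g\ra|\le\sum_{i=1,2}|\mathcal Q_i(\nabla u)-\mathcal Q_i(\nabla\bar u)|\le C\exp(-c\,5^j)\|g\|^2 .
\]
Since $\Lambda_1-\Lambda_2$ is symmetric, \eqref{eq:sharp} follows. The geometry near $\Sigma$ does not depend on $j$, so $\|g\|\le C\|g\|_{H^{1/2}(\p\Omega)}$, and the same bound holds in the usual operator norm. \qed

\begin{remark}\label{rem:single}
In case (i) one may replace $T$ by any power $T^k$. The a-priori data then depend on $k$, and the last bound in \eqref{eq:sharp} becomes $C\exp(-c\,5^{kj})$. The same subdomains are admissible with the common size $r=c\,4^{-j}$ (taking $D_0$ of that size), and $N'=|\Omega|/r^3\le C\,64^j$. The Lipschitz constant for the full D-N map is then at least $c\exp(c(N')^\alpha)$, with $\alpha=k\log5/\log64$. So even for $n=3$ and a single size, there is no bound $\exp(C(N')^\alpha)$ with $\alpha$ independent of the a-priori data.
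\end{remark}

\section{Proof of technical propositions}\label{sec4}

\subsection{Propagation of smallness inside a subdomain}

\begin{proof}[Proof of Proposition \ref{pr:inside}]
Choose $\rho=cr_m$ so small that $4\rho<c_*r_m$ and that the set
\[
D'=\{x\in D_m:\dist(x,\p D_m)>4\rho\}
\]
is connected (see \cite[Section 5]{ARRV}) and lies within distance $Cr_m$ of every point of $D_m$.

Let $x\in D'$. We use the three-spheres inequality for divergence form equations with Lipschitz coefficients \cite[Theorem 1.10]{ARRV}: if $\cL_1w_0=0$ in $B_{4\rho}(x)$, then
\[
\|w_0\|_{L^2(B_{7\rho/2}(x))}\le C\|w_0\|_{L^2(B_\rho(x))}^\theta\|w_0\|_{L^2(B_{4\rho}(x))}^{1-\theta}.
\]
Suppose that $\cL_1w=-\dv H$. Subtract from $w$ the solution of the same equation in $H^1_0(B_{4\rho}(x))$, and use the inequalities of Caccioppoli and Sobolev. This gives
\[
\|w\|_{B_{3\rho}(x)}\le C\big(\|w\|_{B_\rho(x)}+\|H\|_{L^2(B_{4\rho}(x))}\big)^\theta\big(\|w\|_{B_{4\rho}(x)}+\|H\|_{L^2(B_{4\rho}(x))}\big)^{1-\theta}.
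\]
Together with \eqref{eq:w} and \eqref{eq:poly}, it implies that for every open set $V'$
\[
\eta(B_\rho(y),V')\le C\eta(B_\rho(x),V')^\theta\qquad\text{if }x,y\in D',\ |x-y|\le2\rho .
\]
By the usual packing argument, any two points of $D'$ are joined by at most $C|D_m|/\rho^n\le Cv_m$ such steps. By \eqref{eq:iter}, with $\vartheta=\theta^{Cv_m}$,
\begin{equation}\label{eq:move}
\eta(B_\rho(y),V')\le C\eta(B_\rho(x),V')^{\vartheta}\qquad\text{for all }x,y\in D'.
\end{equation}

Let $x_1,x_2$ be the centres of $B_1,B_2$, and put $t=\eta(B_1,B_2)$. By \eqref{eq:move} with $x=x_1$, we have $\eta(B_\rho(y),B_2)\le Ct^\vartheta$ for all $y\in D'$. In particular $\|\kappa\|_{L^\infty(D_m)}\le CEt^\vartheta$, by \eqref{eq:poly}. Since $\cE$ is symmetric, it follows that $\eta(B_\rho(x_2),B_\rho(y))\le Ct^\vartheta$. A second application of \eqref{eq:move} gives $\eta(B_\rho(z),B_\rho(y))\le Ct^{\vartheta^2}$ for all $y,z\in D'$. Finally, $V$ is covered by at most $C$ balls $B_\rho(y)$ with $y\in D'$, and $\cE$ is subadditive.
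\end{proof}

\subsection{A Carleman estimate and its dual form}

In this subsection $\sigma$ is a symmetric, uniformly elliptic matrix which is Lipschitz on each of the half-spaces $\{\pm x_n>0\}$, and $\cL=-\dv(\sigma\nabla\cdot)$. The constants depend on $n$ and on the ellipticity and Lipschitz bounds. For a Lipschitz weight $\Phi$ and $\tau\ge1$ we write
\[
\|u\|_{\pm\tau\Phi}^2=\int e^{\pm2\tau\Phi}\big(|\nabla u|^2+\tau^2u^2\big).
\]

We need the following part of \cite[Theorem 2.1]{DFLVW}, with the scaling parameter $\delta$ of that theorem fixed.

\begin{theorem}[\cite{DFLVW}]\label{th:carl}
There are positive constants $\alpha_\pm,b,b',\tau_0,C$ and a neighbourhood $\mathcal O$ of the origin with the following property. Let
\[
\Phi(x)=\alpha_\pm x_n+b'x_n^2-b|x'|^2\qquad\text{for }\pm x_n\ge0 .
\]
Let $u\in H^1(\R^n)$ have compact support in $\mathcal O$ and be of class $H^2$ on each half-space, and let $h_1$ be the jump of $\sigma\nabla u\cdot e_n$ across $x_n=0$. Then, for $\tau\ge\tau_0$,
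\begin{equation}\label{eq:carl}
\tau\|u\|_{\tau\Phi}^2\le C\Big(\sum_\pm\|e^{\tau\Phi}\cL u\|^2_{L^2(\R^n_\pm)}+[e^{\tau\Phi}h_1]^2_{H^{1/2}(\R^{n-1})}+\tau\|e^{\tau\Phi}h_1\|^2_{L^2(\R^{n-1})}\Big).
\end{equation}
\end{theorem}

In \cite{DFLVW} the estimate is written for functions smooth on each side, and it allows a jump of $u$, measured in $H^{3/2}$. The form above follows by approximation.

Necessarily $\alpha_+\ge\alpha_-$. Otherwise choose $\alpha_+<k<\alpha_-$, and apply \eqref{eq:carl} with $\sigma=I$ to $e^{-\tau kx_n}\cos(\tau kx_1)$ multiplied by a fixed cutoff with small support. As $\tau\to\infty$, the right-hand side is exponentially small and the left-hand side is not.

\begin{lemma}\label{lem:carl}
Let $\Theta\ge1$. There are positive constants $a_\pm,b,\tau_0,C$ and $\rho\le1/16$, depending also on $\Theta$, with $a_+\ge\Theta a_-$, and there is a Lipschitz function $\Phi$ on $Q_{2\rho}$, depending on the same quantities only, such that
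\begin{equation}\label{eq:Phi}
\begin{aligned}
-2a_-|x_n|&\le\Phi+b|x'|^2\le-a_-|x_n|&&\text{in }Q^-_{2\rho},\\
a_+x_n&\le\Phi+b|x'|^2\le2a_+x_n&&\text{in }Q^+_{2\rho},
\end{aligned}
\end{equation}
and such that the following hold for $\tau\ge\tau_0$.
\begin{itemize}
\item[\rm(a)] For $u\in H^1_0(Q_\rho)$ we have $\|u\|_{\tau\Phi}\le C\tau^{1/2}\mathcal N(u)$, where
\[
\mathcal N(u)=\sup\Big\{\int\sigma\nabla u\cdot\nabla v:\ v\in H^1_0(Q_{2\rho}),\ \|v\|_{-\tau\Phi}\le1\Big\}.
\]
\item[\rm(b)] If $f$ is a linear functional on $H^1_0(Q_\rho)$ with $|\la f,u\ra|\le\|u\|_{\tau\Phi}$, then there is $v\in H^1_0(Q_{2\rho})$ with $\cL v=f$ in $Q_\rho$ and $\|v\|_{-\tau\Phi}\le C\tau^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
We first prove (a) for the weight of Theorem \ref{th:carl}, with $Q_\rho$ and $Q_{2\rho}$ replaced by arbitrary fixed open sets $\mathcal O_1\Subset\mathcal O_2\Subset\mathcal O$.

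Let $z\in H^1_0(\mathcal O_2)$ solve $(\cL+C_*\tau^2)z=\cL u$, and test this equation with $e^{2\tau\Phi}z$. If $C_*$ is large in terms of the ellipticity and of $\|\nabla\Phi\|_\infty$, the left-hand side is at least $c\|z\|_{\tau\Phi}^2$. Since $\|e^{2\tau\Phi}z\|_{-\tau\Phi}\le C\|z\|_{\tau\Phi}$, we get
\[
\|z\|_{\tau\Phi}\le C\mathcal N(u).
\]
Now $\cL(u-z)=C_*\tau^2z\in L^2$. By tangential difference quotients, $u-z$ is locally $H^2$ on each side up to the interface, and its conormal derivative has no jump.

Take $\zeta\in C_c^\infty(\mathcal O_2)$ equal to $1$ near $\overline{\mathcal O_1}$, and put $\tilde u=\zeta(u-z)=u-\zeta z$. On each side, $\cL\tilde u=C_*\tau^2\zeta z-[\cL,\zeta]z$. Hence the first term on the right of \eqref{eq:carl}, written for $\tilde u$, is at most $C\tau^2\|z\|^2_{\tau\Phi}$. The jump $h_1$ of $\tilde u$ is the trace of $z$ multiplied by a fixed Lipschitz function. By the trace theorem, the other two terms are at most $C\|z\|_{\tau\Phi}^2$. Therefore
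\[
\|u\|_{\tau\Phi}\le\|\tilde u\|_{\tau\Phi}+C\|z\|_{\tau\Phi}\le C\tau^{1/2}\mathcal N(u).
\]

To obtain the prescribed ratio of slopes, apply this result after the change of variables that replaces $x_n$ by $\Theta x_n$ for $x_n>0$ and is the identity for $x_n\le0$. This map is bi-Lipschitz and preserves the class of coefficients under consideration. Estimate (a) is invariant under it, up to constants. Pulling back the weight and taking $\rho$ small, we obtain \eqref{eq:Phi} with $a_+=\Theta\alpha_+$ and $a_-=\alpha_-/2$.

For (b), let $X$ be the Hilbert space $H^1_0(Q_{2\rho})$ with the norm $\|\cdot\|_{-\tau\Phi}$. Then $\mathcal N(u)=\|\cL u\|_{X^*}$. By (a), the functional $\cL u\mapsto\la f,u\ra$ is well defined on a subspace of $X^*$ and has norm at most $C\tau^{1/2}$. Extend it to $X^*$ and represent it by an element $v\in X$.
\end{proof}

\subsection{Crossing an interface}

\begin{proof}[Proof of Proposition \ref{pr:cross}]
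By scaling we may assume that the cylinder in the definition of adjacency is $Q_1$. Let $\kappa_k$ be the polynomial which equals $\kappa$ in $D_k$, and put $\|\kappa_k\|=\sup_{Q_1}|\kappa_k|$. By \eqref{eq:poly}, $\|\kappa_k\|\le CE$.

Extend $\varphi$ to a Lipschitz function on $\R^{n-1}$ and make the change of variables $x\mapsto(x',x_n-\varphi(x'))$. It is bi-Lipschitz and preserves volume, so it changes $\eta$ by bounded factors only. We keep the same names for the transformed objects. The conductivities still have the form $\gamma^{(i)}A$, and they are Lipschitz on $Q_{1/2}^+\subset D_j$ and on $Q_{1/2}^-\subset D_k$. In $Q^-_{1/2}$ we have $\kappa(x)=\kappa_k(x',x_n+\varphi(x'))$. The restrictions of $\sigma^{(i)}$ to the convex sets $Q^\pm_{1/2}$ extend to the half-spaces with the same bounds. So Lemma \ref{lem:carl} applies to both operators, with the same weight, around any point $(P',0)$ with $|P'|\le1/8$.

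\medskip
\emph{Step 1: solutions of the frozen problem.}
Freeze the coefficients on the two sides at such a point, taken as the origin. This gives a piecewise constant matrix $\sigma_0^{(i)}$, which for $x_n<0$ is a positive multiple of a matrix $A_-$ independent of $i$.

For $\xi\in\R^{n-1}\setminus\{0\}$, the equation $A_-(i\xi,\omega)\cdot(i\xi,\omega)=0$ has two roots $\omega$. They are smooth and positively homogeneous of degree one in $\xi$, and their real parts have opposite signs and are comparable to $|\xi|$ in modulus. The same is true for the matrix on the upper side. Let $\omega(\xi)$ be the root for $A_-$ with positive real part. For complex valued $g\in C_c^\infty(\{1<|\xi|<2\})$ put
\[
U_g(x)=\re\int g(\xi)e^{i\xi\cdot x'+\omega(\xi)x_n}\,d\xi,\qquad x_n\le0 .
\]
For each $\xi$, continue the exponential to $x_n>0$ by solving the ordinary differential equation in $x_n$ with the transmission conditions. We obtain a weak solution $U_g^{(i)}$ of $\dv(\sigma_0^{(i)}\nabla U)=0$ in $\R^n$, equal to $U_g$ for $x_n\le0$. Integration by parts in $\xi$ gives, for every $l\ge0$,
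\begin{equation}\label{eq:U}
|U_g^{(i)}|+|\nabla U_g^{(i)}|\le C_{g,l}(1+|x'|)^{-l}\times
\begin{cases}e^{-c_0|x_n|},&x_n<0,\\ e^{C_0x_n},&x_n>0.\end{cases}
\end{equation}
The constants $c_0\le C_0$ depend on the a-priori data only, and not on $g$ or $l$.

For a real polynomial $q$ of degree at most $d$, define
\[
I(q,g)=\int_{x_n<0}q\,A_-\nabla U_g\cdot\nabla U_g .
\]
We claim that there is a finite set $\mathcal S$ of functions $g$, depending on the a-priori data only, such that
\begin{equation}\label{eq:nondeg}
\max_{g\in\mathcal S}|I(q,g)|\ge c\sup_{|x|\le1}|q|.
\end{equation}
For fixed $g$, $I(q,g)$ is continuous in $(A_-,q)$. By compactness it is enough to show that $q=0$ whenever $I(q,g)=0$ for all $g$.

The polynomials with this property form a vector space. It is invariant under translations in $x'$, because the family $\{U_g\}$ is, and hence under differentiation in $x'$. If this space is nontrivial, it therefore contains a nonzero polynomial $q(x_n)=\sum_l q_lx_n^l$. Add the identities for $g$ and $ig$, and use Plancherel's theorem in $x'$:
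\[
\int|g(\xi)|^2\,A_-(i\xi,\omega)\cdot\overline{(i\xi,\omega)}\ \Big(\int_{-\infty}^0q(t)e^{2t\re\omega(\xi)}\,dt\Big)\,d\xi=0 .
\]
The factor involving $A_-$ is positive and $g$ is arbitrary, so the inner integral vanishes for $1<|\xi|<2$. That integral equals $\sum_l(-1)^l\,l!\,q_l\,(2\re\omega)^{-l-1}$, and $\re\omega$ ranges over an interval. Hence $q=0$, a contradiction. This proves \eqref{eq:nondeg}.

\medskip
\emph{Step 2: the parameters.}
Apply Lemma \ref{lem:carl} with $\Theta=8C_0/c_0$. For large $\tau$ put
\[
K=4a_-\tau/c_0,\qquad\text{so that}\qquad 2a_-\tau=c_0K/2,\quad a_+\tau\ge2C_0K .
\]
Fix $\chi\in C_c^\infty(Q_\rho)$ with $\chi=1$ on $Q_{\rho/2}$. By \eqref{eq:Phi} there are $h\in(0,\rho/2)$ and $c_1,C_1>0$ such that
\begin{equation}\label{eq:levels}
\Phi\le C_1\ \text{ in }Q_{2\rho},\qquad\Phi\le0\ \text{ in }Q^-_{2\rho},\qquad\Phi\le-c_1\ \text{ on }\supp\nabla\chi\cap\{x_n\le h\}.
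\end{equation}
Let $V=Q_{1/4}\cap\{x_n>h\}$. In the original coordinates $V$ satisfies \eqref{eq:V}, and by \eqref{eq:poly}
\begin{equation}\label{eq:known}
\cE(V,V)+\|\kappa\|_{L^\infty(Q^+_{1/2})}\le CE\eta(V).
\end{equation}
In Steps 3--5 we prove that
\begin{equation}\label{eq:goal}
\|\kappa_k\|\le CE\,\eta(V)^\theta .
\end{equation}
We may assume $\kappa_k\not\equiv0$.

\medskip
\emph{Step 3: choice of a point on the interface.}
For $|x'|\le1/2$, let $\mm(x')$ be the maximum of $|\kappa_k|$ on the closed ball of radius $1/K$ centred at $(x',\varphi(x'))$. By \eqref{eq:poly},
\begin{equation}\label{eq:m}
cK^{-d}\|\kappa_k\|\le\mm(x')\le C\|\kappa_k\| .
\end{equation}
Let $P'$ maximize $\mm(x')e^{-\sqrt K|x'|}$, and put $\mm=\mm(P')$. Comparison with $x'=0$ gives $e^{\sqrt K|P'|}\le CK^d$, so $|P'|\le1/8$ for large $\tau$. Moreover $\mm(x')\le\mm\,e^{\sqrt K|x'-P'|}$ for $|x'|\le1/2$.

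Until the end of Step 5 we place the origin at $(P',0)$. The new cylinder $Q_{2\rho}$ is contained in the old $Q_{1/4}$, and the set $V$ does not move. By \eqref{eq:poly},
\[
|\kappa(x)|\le C\mm(1+K|x_n|)^de^{\sqrt K|x'|}\qquad\text{in }Q_\rho^- .
\]
Since $K$ is a fixed multiple of $\tau$, this and \eqref{eq:Phi} give
\begin{equation}\label{eq:kappaw}
|\kappa|\le C\mm\,e^{-2\tau\Phi}\qquad\text{in }Q_\rho^- .
\end{equation}
Define the polynomial
\[
q(x)=\mm^{-1}\kappa_k\Big((P',\varphi(P'))+K^{-1}\big(x',\,x_n+\nabla\varphi(P')\cdot x'\big)\Big).
\]
Then $c\le\sup_{|x|\le1}|q|\le C$. As $\nabla\varphi$ is Lipschitz, \eqref{eq:poly} also gives
\begin{equation}\label{eq:blow}
|\kappa(x/K)-\mm\,q(x)|\le C\mm K^{-1}(1+|x|)^{d+1},\qquad x\in Q^-_{K\rho}.
\end{equation}
By \eqref{eq:nondeg} we can choose $g\in\mathcal S$ with $|I(q,g)|\ge c$.

\medskip
\emph{Step 4: exact solutions.}
Put
\[
W_i(x)=K^{(n-2)/2}U_g^{(i)}(Kx),\qquad\chi_\tau(x)=\chi(\tau^{1/2}x),\qquad u_i^0=\chi_\tau W_i .
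\]
On the support of $\chi_\tau$ we have $\tau|x'|^2\le C$. Hence \eqref{eq:Phi}, \eqref{eq:U} and the choice of $K$ imply, for every $l$,
\begin{equation}\label{eq:W}
e^{-\tau\Phi}\big(|\nabla W_i|+\tau|W_i|\big)\le C_lK^{n/2}(1+K|x|)^{-l}\qquad\text{on }\supp\chi_\tau .
\end{equation}
In particular $\|u_i^0\|_{-\tau\Phi}\le C$. Since $W_i$ solves the frozen equation, for $w\in H^1_0(Q_\rho)$ we have
\[
\int\sigma^{(i)}\nabla u_i^0\cdot\nabla w=\int(\sigma^{(i)}-\sigma_0^{(i)})\nabla u_i^0\cdot\nabla w+\int\big(W_i\,\sigma_0^{(i)}\nabla\chi_\tau\cdot\nabla w-w\,\sigma_0^{(i)}\nabla W_i\cdot\nabla\chi_\tau\big).
\]
Now $|\sigma^{(i)}-\sigma_0^{(i)}|\le C|x|$, and $K|x|\ge c\tau^{1/2}$ on $\supp\nabla\chi_\tau$. By \eqref{eq:W}, the right-hand side is at most $C\tau^{-1}\|w\|_{\tau\Phi}$ in modulus. Lemma \ref{lem:carl}(b) provides $v_i$ such that $u_i=u_i^0+v_i$ satisfies
\begin{equation}\label{eq:ui}
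\cL_iu_i=0\ \text{ in }Q_\rho,\qquad\|v_i\|_{-\tau\Phi}\le C\tau^{-1/2},\qquad\|u_i\|_{-\tau\Phi}\le C .
\end{equation}

For large $\tau$ we have $\chi u_i=u_i^0+\chi v_i$. By \eqref{eq:kappaw} and \eqref{eq:ui},
\[
\Big|\int_{Q_\rho^-}\kappa A\nabla(\chi u_1)\cdot\nabla(\chi u_2)-\int_{Q_\rho^-}\kappa A\nabla u^0_1\cdot\nabla u^0_2\Big|\le C\mm\tau^{-1/2}.
\]
In the second integral replace $x$ by $x/K$. By \eqref{eq:blow}, \eqref{eq:U} and the Lipschitz continuity of $A$ in $Q^-_\rho$, that integral equals $\mm I(q,g)+O(\mm/\tau)$. Thus, for $\tau\ge C$,
\begin{equation}\label{eq:lower}
\Big|\int_{Q_\rho^-}\kappa A\nabla(\chi u_1)\cdot\nabla(\chi u_2)\Big|\ge c\,\mm .
\end{equation}

\medskip
\emph{Step 5: comparison with the data.}
Extend $\chi u_i$ by zero to $\Om$. For $w\in H^1_0(\Om)$, \eqref{eq:ui} gives
\[
\la\cL_i(\chi u_i),w\ra=\int\big(u_i\,\sigma^{(i)}\nabla\chi\cdot\nabla w-w\,\sigma^{(i)}\nabla u_i\cdot\nabla\chi\big).
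\]
Write this functional as $f_i+f_i'$, where $f_i$ is the integral over $\{x_n>h\}$ and $f_i'$ is the integral over $\{x_n<h\}$. By \eqref{eq:levels} and \eqref{eq:ui},
\[
f_i\in Ce^{C_1\tau}\cF(V),\qquad f_i'\in Ce^{-c_1\tau}\cF(\Om).
\]
Hence $w_i=\cG_if_i=\chi u_i-\cG_if_i'$ satisfies
\[
\|\nabla(w_i-\chi u_i)\|_{L^2(\Om)}\le Ce^{-c_1\tau}.
\]
By \eqref{eq:R},
\[
\Big|\int_{\Om}\kappa A\nabla w_1\cdot\nabla w_2\Big|=|\la f_1,Rf_2\ra|\le Ce^{2C_1\tau}\cE(V,V).
\]
We split the integral on the left into three parts.
\begin{itemize}
\item The part over $Q_\rho^+$ is at most $Ce^{2C_1\tau}\|\kappa\|_{L^\infty(Q_\rho^+)}$.
\item The part over $\Om\setminus Q_\rho$ is at most $CEe^{-2c_1\tau}$, because $\chi u_i=0$ there.
\item The part over $Q_\rho^-$ differs from the integral in \eqref{eq:lower} by at most $CEe^{-c_1\tau}$. Indeed $\Phi\le0$ there, so $\|\nabla(\chi u_i)\|_{L^2(Q^-_\rho)}\le C$.
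\end{itemize}
Combining these bounds with \eqref{eq:known}, \eqref{eq:m} and \eqref{eq:lower}, we find
\[
\|\kappa_k\|\le C\tau^dE\big(e^{2C_1\tau}\eta(V)+e^{-c_1\tau}\big)\qquad\text{for all }\tau\ge C .
\]
If $\eta(V)$ is small, choose $\tau$ so that $e^{-(2C_1+c_1)\tau}=\eta(V)$, or let $\tau\to\infty$ if $\eta(V)=0$. Otherwise use $\|\kappa_k\|\le CE$. This proves \eqref{eq:goal}.

\medskip
\emph{Step 6: propagation of $\cE$.}
We return to the original centre. Let $V'$ be any open set, $f\in\cF(V')$ and $w=Rf$, with $H$ as in \eqref{eq:w}. For $v\in H^1_0(Q_{2\rho})$,
\[
\int\sigma^{(1)}\nabla(\chi w)\cdot\nabla v=\int H\cdot\nabla(\chi v)+\int\big(w\,\sigma^{(1)}\nabla\chi\cdot\nabla v-v\,\sigma^{(1)}\nabla w\cdot\nabla\chi\big).
\]
Choose $\rho_1\le\rho/2$ such that $\Phi\ge-c_1/2$ in $Q_{\rho_1}$. Lemma \ref{lem:carl}(a), together with \eqref{eq:levels} and \eqref{eq:w}, gives
\[
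e^{-c_1\tau/2}\|w\|_{Q_{\rho_1}}\le C\tau^{1/2}\Big(e^{C_1\tau}\big(\|w\|_V+\|\kappa\|_{L^\infty(Q_{1/2})}\big)+e^{-c_1\tau}E\Big).
\]
Take the supremum over $f$ and optimize in $\tau$ as before:
\[
\cE(Q_{\rho_1},V')\le C\big(\cE(V,V')+\|\kappa\|_{L^\infty(Q_{1/2})}\big)^\theta E^{1-\theta}.
\]
By \eqref{eq:known} and \eqref{eq:goal}, $\|\kappa\|_{L^\infty(Q_{1/2})}\le CE\eta(V)^\theta$. Apply the last display first with $V'=V$ and then, using the symmetry of $\cE$, with $V'=Q_{\rho_1}$. We obtain $\eta(Q_{\rho_1})\le C\eta(V)^\theta$ with a smaller $\theta$. In the original coordinates $Q^-_{\rho_1}$ contains a ball $B\subset D_k$ of radius $cr_k$, and the proposition follows.
\end{proof}

\subsection{Decay in the twisted cylinder}

\begin{proof}[Proof of Proposition \ref{pr:decay}]
Expand $u$ in a Fourier series in $p$. For $\xi\in\Z^2\setminus\{0\}$, let $u_\xi$ be the sum of the two terms with frequencies $\pm\xi$. It is real, and it is even if $u$ is. For every $s$, the energy $\cD(u;s)$ is the sum of $\cD(\bar u;s)$ and of the energies $e_\xi(s)=\cD(u_\xi;s)$, one for each pair $\pm\xi$. Hence each component minimizes its own energy. When $n=3$ and $t_*=\infty$, comparison of $\bar u(t)$ with the constant $\bar u(0)$ shows that $\bar u$ is constant.

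Fix $\xi\ne0$. Then $\xi'=T^{-j}\xi$ is a nonzero integer vector, and $T^{2j}+T^{-2j}=(\mu^{2j}+\mu^{-2j})I$. Therefore
\[
|\xi|^2+|T^{-2j}\xi|^2=(T^{2j}+T^{-2j})\xi'\cdot\xi'\ge\mu^{2j}.
\]
It follows that for $k=0$ or for $k=2j$,
\[
|\mathsf B(t)\xi|\ge\nu_j:=\big\lfloor\mu^{j-1}/\sqrt2\big\rfloor\ge c\,5^j\qquad\text{for all }t\in(k,k+1).
\]
On this layer we thus have $\nu_j^2\int_{\T^2}u_\xi^2\le\int_{\T^2}|\mathsf B\nabla_pu_\xi|^2$.

Let $[s,s+1/\nu_j]\subset[k,k+1]$. Let $\zeta(t)$ equal $1$ for $t\le s$, equal $0$ for $t\ge s+1/\nu_j$, and be affine in between. The function $\zeta u_\xi$ has the same boundary values as $u_\xi$, and $|\p_t(\zeta u_\xi)|^2\le2|\p_tu_\xi|^2+2\nu_j^2u_\xi^2$. By minimality,
\[
e_\xi(s)\le\cD(\zeta u_\xi;s)\le3\big(e_\xi(s)-e_\xi(s+1/\nu_j)\big),
\]
that is, $e_\xi(s+1/\nu_j)\le\frac23e_\xi(s)$. After $\nu_j$ steps,
\[
e_\xi(2j+1)\le e_\xi(k+1)\le(2/3)^{\nu_j}e_\xi(k)\le(2/3)^{\nu_j}e_\xi(0).
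\]
Summing over the pairs $\pm\xi$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{A} G. Alessandrini, Stable determination of conductivity by boundary measurements, \emph{Appl. Anal.} 27 (1988), 153--172.

\bibitem{ADGS} G. Alessandrini, M. V. de Hoop, R. Gaburro and E. Sincich, Lipschitz stability for the electrostatic inverse boundary value problem with piecewise linear conductivities, \emph{J. Math. Pures Appl.} 107 (2017), 638--664.

\bibitem{ARRV} G. Alessandrini, L. Rondi, E. Rosset and S. Vessella, The stability for the Cauchy problem for elliptic equations, \emph{Inverse Problems} 25 (2009), 123004.

\bibitem{AV} G. Alessandrini and S. Vessella, Lipschitz stability for the inverse conductivity problem, \emph{Adv. in Appl. Math.} 35 (2005), 207--241.

\bibitem{BDV} A. V. Bolsinov, H. R. Dullin and A. P. Veselov, Spectra of Sol-manifolds: arithmetic and quantum monodromy, \emph{Comm. Math. Phys.} 264 (2006), 583--611.

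\bibitem{BU} A. L. Bukhgeim and G. Uhlmann, Recovering a potential from partial Cauchy data, \emph{Comm. Partial Differential Equations} 27 (2002), 653--668.

\bibitem{C} A. P. Calder\'on, On an inverse boundary value problem, in \emph{Seminar on Numerical Analysis and its Applications to Continuum Physics}, Soc. Brasil. Mat., Rio de Janeiro, 1980, 65--73.

\bibitem{Ca1} C. I. C\^arstea, H\"older stability from exact uniqueness for finite-dimensional analytic inverse problems, arXiv:2605.06354.

\bibitem{Ca2} C. I. C\^arstea, The Calder\'on problem for piecewise polynomial anisotropic conductivities on partitions with many flat faces, arXiv:2606.15977.

\bibitem{CW} C. I. C\^arstea and J.-N. Wang, Propagation of smallness for an elliptic PDE with piecewise Lipschitz coefficients, arXiv:1904.04718.

\bibitem{DFLVW} M. Di Cristo, E. Francini, C.-L. Lin, S. Vessella and J.-N. Wang, Carleman estimate for second order elliptic equations with Lipschitz leading coefficients and jumps at an interface, \emph{J. Math. Pures Appl.} 108 (2017), 163--206; arXiv:1505.06084.

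\bibitem{FW} A. Fannjiang and L. Wo{\l}owski, Noise induced dissipation in Lebesgue-measure preserving maps on $d$-dimensional torus, \emph{J. Stat. Phys.} 113 (2003), 335--378.

\bibitem{FI} Y. Feng and G. Iyer, Dissipation enhancement by mixing, \emph{Nonlinearity} 32 (2019), 1810--1851.

\bibitem{FGS} S. Foschiatti, R. Gaburro and E. Sincich, Stability for the Calder\'on's problem for a class of anisotropic conductivities via an ad-hoc misfit functional, arXiv:2107.04879.

\bibitem{FGS2} S. Foschiatti, R. Gaburro and E. Sincich, The local complex Calder\'on problem. Stability in a layered medium for a special type of anisotropic admittivity, arXiv:2408.03557.

\bibitem{FLVW} E. Francini, C.-L. Lin, S. Vessella and J.-N. Wang, Three-region inequalities for the second order elliptic equation with discontinuous coefficients and size estimate, arXiv:1509.06001.

\bibitem{GS} R. Gaburro and E. Sincich, Lipschitz stability for the inverse conductivity problem for a conformal class of anisotropic conductivities, \emph{Inverse Problems} 31 (2015), 015008.

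\bibitem{Gu} V. K. A. M. Gugenheim, Piecewise linear isotopy and embedding of elements and spheres (I), \emph{Proc. London Math. Soc.} (3) 3 (1953), 29--53.

\bibitem{H} B. Harrach, Uniqueness and Lipschitz stability in electrical impedance tomography with finitely many electrodes, \emph{Inverse Problems} 35 (2019), 024005.

\bibitem{KV} R. Kohn and M. Vogelius, Determining conductivity by boundary measurements, \emph{Comm. Pure Appl. Math.} 37 (1984), 289--298.

\bibitem{KLP} S. Krymskii, A. Logunov and F. Pagano, Eigenfunctions with double exponential rate of localization, arXiv:2501.15354.

\bibitem{Ma} N. Mandache, Exponential instability in an inverse problem for the Schr\"odinger equation, \emph{Inverse Problems} 17 (2001), 1435--1444.

\bibitem{Mo} J. M. Montesinos, On twins in the four-sphere I, \emph{Quart. J. Math. Oxford} 34 (1983), 171--199.

\bibitem{O} OpenAI, Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch, preprint, September 2026, github.com/openai/math.

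\bibitem{R} L. Rondi, A remark on a paper by Alessandrini and Vessella, \emph{Adv. in Appl. Math.} 36 (2006), 67--69.

\bibitem{Z} \emph{Sharp exhaustive Lipschitz stability for a linearized Calder\'on problem}, preprint, arXiv:2612.07951.

\end{thebibliography}

\end{document}
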